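\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\M{\mathrm{M}}
\def\O{{\mathcal O}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Reduction of self-dual representations]
{Faithful reduction of self-dual $\ell$-adic representations
of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

For a prime $\ell\ge 5$, every finite subgroup of
$\Sp_{2d}(\Q_\ell)$ has an embedding in $\Sp_{2d}(\F_\ell)$ that is
compatible with reduction of characteristic polynomials. This is a
case of a theorem of Silverberg and Zarhin (Theorem 2 of \cite{SZ}),
and we give a short proof of the full theorem. Take any stable
lattice, and divide each nonzero vector by the square root of the
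greatest common divisor of its inner products with the lattice. The
resulting vectors span a stable self-dual lattice over a ramified
quadratic extension, and its reduction is the representation we want.
Earlier work, especially that of Serre \cite{Serre2018}, is discussed
in Remarks \ref{credit} and \ref{compare}.

For faithfulness we need only the classical lemma of Minkowski
\cite{Minkowski}, in its usual form for discrete valuation rings. We
include the standard proof.

\begin{prop}
\label{mink}
Suppose $R$ is a discrete valuation ring of characteristic zero, with
uniformizer $t$ and residue characteristic $\ell>0$, and suppose
$\ell R=t^rR$ with $r<\ell-1$. If $A\in\GL_N(R)$ has finite order and
$A\equiv 1 \pmod t$, then $A$ is the identity.
\end{prop}

\begin{proof}
If not, replace $A$ by a power of itself that has prime order $p$.
Write $A=1+t^mX$, where $m\ge 1$ and $X\in\M_N(R)$ is nonzero modulo
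$t$. Expanding $A^p=1$ gives
$$-pX=\sum_{i=2}^{p}\binom{p}{i}t^{m(i-1)}X^i.$$
The terms with $i<p$ are divisible by $pt$. So is the last term, since
$pt$ divides $t^{p-1}$ (by hypothesis if $p=\ell$, and because $p$ is
a unit otherwise). Hence $X\equiv 0\pmod t$, a contradiction.
\end{proof}

We now come to the theorem of Silverberg and Zarhin.

\begin{thm}
\label{main}
Suppose $K$ is a field of characteristic zero with a discrete
valuation, whose valuation ring $\O$ has maximal ideal $\lambda$ and
residue field $k$ of characteristic $\ell>0$. Write
$\ell\O=\lambda^e$, and assume $2e<\ell-1$. Suppose $f$ is a
nondegenerate alternating (respectively, symmetric) bilinear form on
an $N$-dimensional $K$-vector space $V$, and
$\rho:G\hookrightarrow\Aut_K(V,f)$ is a faithful representation of a
finite group $G$. Then $G$ has a faithful representation
$${\bar\rho}:G\hookrightarrow\Aut_k(k^N,f_0),$$
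where $f_0$ is a nondegenerate alternating (respectively, symmetric)
bilinear form on $k^N$, such that
$$\det(Y-{\bar\rho}(g))=\det(Y-\rho(g)) \bmod \lambda
\quad\text{for all } g\in G.$$
\end{thm}

\begin{proof}
Choose a uniformizer $\pi$ of $\O$, and put $t=\sqrt{\pi}$ and
$R=\O[t]$. Since $t$ is a root of an Eisenstein polynomial, $R$ is a
discrete valuation ring with uniformizer $t$ and residue field $k$
(Proposition 17 in Chapter I of \cite{LocalFields}; completeness is
not needed). We have $\ell R=t^{2e}R$. Extend $f$ and $\rho$ to
$V'=V\otimes_K K(t)$.

Let $S$ be any $G$-stable $\O$-lattice in $V$, for example the
$\O$-span of the $G$-translates of a basis. For nonzero $x\in S$,
define $d(x)\in\Z$ and $x'\in V'$ by
$$f(x,S)=f(S,x)=\pi^{d(x)}\O, \qquad x'=t^{-d(x)}x.$$
Let $T$ be the $R$-span of all the vectors $x'$. Since $G$ preserves
$S$ and $f$, it permutes these vectors, so $T$ is $G$-stable. For
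nonzero $x,y\in S$, the element $f(x,y)$ lies in both $t^{2d(x)}R$ and
$t^{2d(y)}R$, and therefore in $t^{d(x)+d(y)}R$. This says that
$f(x',y')\in R$. Thus $f(T,T)\subseteq R$.

By the elementary divisor theorem, $S$ has two bases $x_1,\dots,x_N$
and $y_1,\dots,y_N$ such that $f(x_i,y_j)=\pi^{a_i}\delta_{ij}$, with
$a_i\in\Z$. (In a Gram matrix of $S$, use an entry of least valuation
to clear its row and column, and repeat.) Then $d(x_i)=d(y_i)=a_i$, so
$f(x_i',y_j')=\delta_{ij}$. Hence
\begin{equation}
\label{expand}
z=\sum_{i=1}^N f(z,y_i')\,x_i' \quad\text{for all } z\in V'.
\end{equation}
For $z\in T$ the coefficients in (\ref{expand}) lie in $R$, so $T$ is
free with basis $x_1',\dots,x_N'$. If $f(z,T)\subseteq tR$ then they
lie in $tR$, so $z\in tT$. Thus the form $f_0$ induced by $f$ on
$T/tT\cong k^N$ is nondegenerate. Like $f$, it is $G$-invariant and
alternating (respectively, symmetric).

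Let ${\bar\rho}$ be the action of $G$ on $T/tT$. In the basis
$x_1',\dots,x_N'$, the matrix of $\rho(g)$ reduces modulo $t$ to the
matrix of ${\bar\rho}(g)$, which gives the assertion on characteristic
polynomials. Finally, ${\bar\rho}$ is faithful by Proposition
\ref{mink} with $r=2e$.
\end{proof}

\begin{rem}
\label{credit}
The idea of making a finite group integral over a totally ramified
extension appears in Proposition 8 of \cite{Serre1996}. Remark 3 of
\cite{SZ} points out that this gives the symplectic case of Theorem
\ref{main} apart from faithfulness.

The lattice $T$ itself is also known. The dual lattice $S^*$ of $S$
has basis $\{\pi^{-a_i}x_i\}$, while $T$ has basis $\{t^{-a_i}x_i\}$,
so $T$ is the midpoint of $S$ and $S^*$. Serre studies such midpoints
by means of elementary divisors in \S 1.2 of \cite{Serre2018}, and
notes in a footnote that they become lattices over $K(\sqrt{\pi})$.
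The self-duality of $T$ can then be read off from his Theorem 3.1.1.
The present note contributes the description of $T$ by the generators
$x'$, which makes its stability and integrality immediate, and the
observation that $2e<\ell-1$ is exactly Minkowski's condition for
$K(\sqrt{\pi})$.
\end{rem}

\begin{rem}
\label{compare}
The proof in \cite{SZ}, which is also that of Theorem 5.1 of
\cite{SZpol}, has three stages. An iteration produces a stable lattice
$\Lambda$ with $\pi\Lambda^*\subseteq\Lambda\subseteq\Lambda^*$.
Nondegenerate forms are then built on $\Lambda/\pi\Lambda^*$ and on
$\Lambda^*/\Lambda$, and the two are added. Since an element $A$ that
acts trivially on the sum is only known to satisfy
$(A-1)^2\equiv 0\pmod\pi$, the last stage is a strengthening of
Minkowski's lemma to such elements.

The shortest earlier route we know replaces the iteration by an
argument of Thompson on maximal stable lattices, reproduced in \S 5.2
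of \cite{Serre2018}. In the symplectic case one can instead quote the
classification of maximal bounded subgroups (Remark 5.3 of
\cite{SZpol}). Both routes keep the second and third stages. The proof
above needs none of the three. At the cost of adjoining $\sqrt{\pi}$
and diagonalizing one matrix, it reduces a single explicit lattice
carrying a single form, and Minkowski's lemma applies unchanged.
\end{rem}

The same construction gives the unitary analogue, Theorem 4 of
\cite{SZ}.

\begin{thm}
\label{unitary}
Let $K$, $k$, $e$, and $\ell$ be as in Theorem \ref{main}, with
$2e<\ell-1$. Suppose $K$ is an unramified quadratic extension of a
discretely valued field $L$, with quadratic residue field extension
$k/k_L$. Then Theorem \ref{main} remains true with $f$ hermitian
(respectively, skew-hermitian) for $K/L$ and $f_0$ hermitian
(respectively, skew-hermitian) for $k/k_L$.
\end{thm}

\begin{proof}
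Choose $\pi$ in $L$, and extend the conjugation of $K/L$ to $K(t)$ by
letting it fix $t$. It preserves $R$ and induces the conjugation of
$k/k_L$ on $R/tR$. Take $f$ to be linear in its first variable, and
extend it sesquilinearly to $V'$. Conjugation preserves every
fractional ideal of $\O$, so we still have $f(x,S)=f(S,x)$. It also
fixes the scalars $t^{-d(x)}$. The proof of Theorem \ref{main}
therefore applies as written, and the reduced form $f_0$ is hermitian
(respectively, skew-hermitian).
\end{proof}

\begin{rem}
The construction of $T$ works in every residue characteristic, and for
every group of isometries that stabilizes a lattice. The inequality
$2e<\ell-1$ enters only through Proposition \ref{mink}. It cannot be
relaxed to $2e\le\ell-1$ in Theorem \ref{main}: Propositions 7 and 8
of \cite{SZ} give a symmetric and an alternating counterexample over
$\Q_\ell(\zeta_\ell+\zeta_\ell^{-1})$, where $\ell$ is odd and
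$\zeta_\ell$ is a root of unity of order $\ell$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Minkowski}
H.\ Minkowski,
{\em Zur Theorie der positiven quadratischen Formen},
J.\ Reine Angew.\ Math.\ {\bf 101} (1887), 196--202.

\bibitem{LocalFields}
J-P.\ Serre,
Local Fields, Graduate Texts in Math.\ {\bf 67},
Springer-Verlag, New York, 1979.

\bibitem{Serre1996}
J-P.\ Serre,
{\em Exemples de plongements des groupes $\mathrm{PSL}_2(\F_p)$ dans
des groupes de Lie simples},
Invent.\ Math.\ {\bf 124} (1996), 525--562.

\bibitem{Serre2018}
J-P.\ Serre,
{\em On the mod $p$ reduction of orthogonal representations},
in Lie Groups, Geometry, and Representation Theory,
Progr.\ Math.\ {\bf 326}, Birkh\"auser, 2018; arXiv:1708.00046.

\bibitem{SZ}
A.\ Silverberg and Yu.\ G.\ Zarhin,
{\em Modular representations arising from self-dual $\ell$-adic
representations of finite groups},
arXiv:math/9809107 (1998).

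\bibitem{SZpol}
A.\ Silverberg and Yu.\ G.\ Zarhin,
{\em Polarizations on abelian varieties and self-dual $\ell$-adic
representations of inertia groups},
Compositio Math.\ {\bf 126} (2001), 25--45; arXiv:math/9902164.

\end{thebibliography}

\end{document}
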